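\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\normalfont(\arabic*)}
\numberwithin{equation}{section}

\title{A characterization of Lipschitz-Volume rigid metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

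\begin{document}

\begin{abstract}
We determine the closed metric surfaces $Y$ of finite area for which every $1$-Lipschitz map onto $Y$ from a closed metric surface of the same area is an isometry. They are the surfaces whose points have zero $1$-capacity and whose distances are almost realized by families of level curves of Lipschitz functions. We also give necessary and sufficient conditions on a metric surface for all area-preserving $1$-Lipschitz maps onto it to be homeomorphisms, to be quasiconformal, or to be homeomorphisms with a given bound on length distortion. These replace the sufficient conditions of Meier--Ntalampekos. Neither surface is assumed to be reciprocal, rectifiable, or a length space.
\end{abstract}

\maketitle

\section{Introduction}

Lipschitz-Volume rigidity is the principle that a $1$-Lipschitz surjection between spaces of equal volume should be an isometry. It holds for closed Riemannian manifolds \cite{BCG,BI}. There are versions under curvature bounds \cite{Li,LPQ}, for integral currents \cite{BCS,Zus}, and for maps from metric manifolds to Riemannian manifolds \cite{BMW,Mar}. In dimension two, Meier and Ntalampekos \cite[Theorem 1.1]{MN} showed that the domain can be arbitrary.

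\smallskip\noindent
\textit{A $1$-Lipschitz surjection from a closed metric surface to a closed Riemannian surface of equal area is an isometry.}
\smallskip

They also observed that the target cannot be arbitrary, since one may collapse a segment or shorten a curve without changing the area. Creutz and Soultanis \cite[Theorem 1.2]{CS} characterized the rigid targets by the Sobolev-to-Lipschitz property, in the case where both spaces are Ahlfors $2$-regular, linearly locally connected spheres and the map is cell-like. We characterize the rigid targets without such assumptions.

Throughout, a \emph{metric surface} is a metric space with locally finite Hausdorff $2$-measure that is homeomorphic to a connected $2$-manifold without boundary. It is \emph{closed} if it is compact. A point $y$ has \emph{zero $1$-capacity} if for every neighborhood $V$ of $y$ and every $\eps>0$ there is a Lipschitz function $\psi$ with compact support in $V$ such that
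$$\psi(y)=1\quad\text{and}\quad\int\lip(\psi)\,d\HH^2<\eps.$$
Here $\lip(\psi)(z)=\limsup_{z'\to z}|\psi(z')-\psi(z)|/d(z,z')$.

\begin{thm}\label{thm:closed}
For a closed metric surface $Y$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Every $1$-Lipschitz map onto $Y$ from a closed metric surface $X$ with $\HH^2(X)=\HH^2(Y)$ is an isometry.
\item Every point of $Y$ has zero $1$-capacity, and for all $x,y\in Y$ and $\eps>0$ there is a Lipschitz function $\psi\colon Y\to\R$ such that, for a set of $t$ of positive outer measure, $\psi^{-1}(t)$ contains an arc of length less than $d(x,y)+\eps$ joining $B(x,\eps)$ to $B(y,\eps)$.
\end{enumerate}
\end{thm}

Riemannian surfaces satisfy (ii), because a smooth arc can be moved parallel to itself.

\subsection{Area-preserving maps onto a given surface}
A map $f\colon X\to Y$ is \emph{area-preserving} if $\HH^2(f(A))=\HH^2(A)$ for all measurable $A\subset X$. Let $\FF(Y)$ be the class of area-preserving Lipschitz maps from metric surfaces onto $Y$, and let $\FF_1(Y)$ consist of the $1$-Lipschitz ones. A homeomorphism is \emph{quasiconformal} if it changes the $2$-modulus $\Mod\Gamma$ of every curve family by at most a bounded factor. A map is \emph{$K$-BLD}, or of $K$-bounded length distortion, if it changes the length of every curve by at most the factor $K$.

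The main theorem of Meier and Ntalampekos \cite[Theorem 1.4]{MN} says that $f\in\FF(Y)$ is a quasiconformal homeomorphism if $Y$ is reciprocal, that is, quasiconformally equivalent to a Riemannian surface. It is also BLD if $Y$ is upper Ahlfors $2$-regular, and it is an isometry if $Y$ is Riemannian and $f\in\FF_1(Y)$. The remaining part of that theorem, on the length of almost every curve, was extended to all metric surfaces by Meier and Rajala \cite{MR}. They ask more generally which assumptions on the spaces force additional regularity of $f$ \cite[Question 1.1]{MR}. We find the exact assumption on $Y$ for each of the conclusions above.

For $x,y\in Y$ and $r>0$, let $d_r^*(x,y)$ be the infimum of the numbers $a$ with the following property: for some Lipschitz function $\psi\colon Y\to\R$ and all $t$ in a set of positive outer measure, $\psi^{-1}(t)$ contains a possibly degenerate arc of length at most $a$ joining $B(x,r)$ to $B(y,r)$. We call
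$$d^*(x,y)=\lim_{r\to0}d^*_r(x,y)\in[d(x,y),\infty]$$
the \emph{level distance}. It is modeled on the essential distance of \cite{CS}, which uses curve families of positive modulus. The two distances can differ, and the essential distance cannot be used below; see Example \ref{ex:cantor}.

\begin{thm}\label{thm:main}
Let $Y$ be a metric surface.
\begin{enumerate}
\item\label{m:inj} Every $f\in\FF(Y)$ is a homeomorphism if and only if every point of $Y$ has zero $1$-capacity.
\end{enumerate}
Suppose that every point of $Y$ has zero $1$-capacity.
\begin{enumerate}[resume]
\item\label{m:dual} For all $x,y\in Y$,
$$\sup_{f\in\FF_1(Y)}d(f^{-1}(x),f^{-1}(y))=d^*(x,y).$$
In particular, every $f\in\FF_1(Y)$ is an isometry if and only if $d^*=d$.
\item\label{m:qc} Every $f\in\FF(Y)$ is quasiconformal if and only if $d^*(\gamma(a),\gamma(b))\le\ell(\gamma)$ for all curves $\gamma\colon[a,b]\to Y$ outside a family of modulus zero.
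\item\label{m:bld} Let $K\ge1$. Every $f\in\FF_1(Y)$ is $K$-BLD if and only if $d^*(\gamma(a),\gamma(b))\le K\ell(\gamma)$ for all curves $\gamma\colon[a,b]\to Y$. In this case every $L$-Lipschitz $f\in\FF(Y)$ is $2KL$-BLD.
\end{enumerate}
Parts \ref{m:inj} and \ref{m:qc} also hold with $\FF_1(Y)$ in place of $\FF(Y)$.
\end{thm}

Along the way we show that every proper map in $\FF(Y)$ has connected fibers, whatever $Y$ is (Lemma \ref{lem:monotone}). We record two consequences of the theorem. The first replaces upper Ahlfors regularity by pointwise bounds along a sequence of scales.

\begin{corollary}\label{cor:growth}
Let $Y$ be a metric surface and let $f\in\FF(Y)$ be $L$-Lipschitz. If $\liminf_{r\to0}r^{-1}\HH^2(B(y,r))=0$ for all $y\in Y$, then $f$ is a homeomorphism. If $\liminf_{r\to0}r^{-2}\HH^2(B(y,r))\le K$ for all $y\in Y$, then $f$ is moreover $(16KL/\pi)$-BLD.
\end{corollary}

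\begin{corollary}\label{cor:reciprocal}
Let $Y$ be reciprocal. Every $f\in\FF_1(Y)$ is an isometry if and only if, for all $x,y\in Y$ and $\eps>0$, the curves of length less than $d(x,y)+\eps$ joining $B(x,\eps)$ to $B(y,\eps)$ form a family of positive modulus.
\end{corollary}

Section \ref{sec:examples} shows that a rigid surface need not be reciprocal and that zero $1$-capacity does not imply quasiconformality. It also shows that part \ref{m:inj} is false in every dimension $n\ge3$, even for upper Ahlfors $n$-regular targets. We do not obtain a characterization in those dimensions.

\subsection{Graphs of distance functions}
Most of the work lies in proving necessity, where we must enlarge the metric of $Y$ and keep its area. As in \cite{CS}, we start from a distance function $u$ defined by a restricted class of curves. We would like to take for $X$ the graph of $u$ in $Y\times\R$ with the maximum metric. However, $u$ may be discontinuous or infinite, and nothing controls the area of its graph over null sets or unrectifiable sets. We therefore replace the graph by a closed set that depends only on the values of $u$ along Jordan curves. Theorem \ref{thm:graph}, proved in Section \ref{sec:graph}, states that this set is covered by countably many $1$-Lipschitz graphs, up to area zero. From its horizontal slices we then assemble a surface. When some point has positive $1$-capacity, we carry out the construction on the universal cover of a punctured neighborhood of that point.

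\section{Preliminaries}

In this section $Y$ is a metric surface. We write $\mu=\HH^2$ on every metric surface, $S(z,r)=\{z':d(z,z')=r\}$, and $|\gamma|$ for the trace of a curve $\gamma$. A \emph{chart} is an open set $V$ homeomorphic to $\R^2$, and we regard $V\cup\{\infty\}$ as a sphere. A \emph{Jordan domain} is the interior of an embedded closed disk. Locally Lipschitz functions with compact support are Lipschitz. For modulus and the spaces $N^{1,2}$ see \cite{HKST}.

\subsection{Hausdorff measures}
If $\psi$ is a Lipschitz function on a separable metric space with locally finite $\HH^2$ and $g\ge0$ is a Borel function, the coarea inequality \cite[Theorem 2.1]{MN} reads
\begin{equation}\label{eq:coarea}
\int^*\int_{\psi^{-1}(t)}g\,d\HH^1\,dt\le\frac4\pi\int g\lip(\psi)\,d\HH^2.
\end{equation}
The inner integral is measurable in $t$ when $g$ is the indicator of a $\sigma$-compact set. By \eqref{eq:coarea}, almost every level set has locally finite length and meets a given null set in length zero. By \cite[2.10.19]{Fed}, for every Borel set $A\subset Y$,
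\begin{align}
\limsup_{r\to0}r^{-2}\mu(B(z,r))&\le\pi&&\text{for a.e.\ }z\in Y,\label{eq:upper}\\
\lim_{r\to0}r^{-2}\mu(A\cap B(z,r))&=0&&\text{for a.e.\ }z\in Y\setminus A.\label{eq:zero}
\end{align}

\subsection{Topological preliminaries}
A continuum of finite length is a Peano continuum \cite[Lemma 2.3]{MN}, and hence is arcwise connected. If a compact set separates two points of a sphere or a closed disk, then so does one of its components \cite[Lemma 2.6]{MN}.

\begin{lemma}\label{lem:top}\leavevmode
\begin{enumerate}
\item\label{t:sep} Let $C$ be a compact subset of a chart $V$ with $\HH^1(C)<\infty$. If $C$ separates two points of $V\cup\{\infty\}$, then so does a Jordan curve in $C$.
\item\label{t:loop} A compact set $C$ of finite length that separates $Y$ contains a Jordan curve.
\item\label{t:circle} A continuous map between Jordan curves is surjective if at least three points have exactly one preimage.
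\item\label{t:chain} Let a continuum containing $z$ and $z'$ be covered by Jordan domains, no two of which cover $Y$. Then among them are $D_1,\dots,D_m$ with $z\in D_1$, $z'\in D_m$, and $\partial D_i\cap\partial D_{i+1}\ne\emptyset$ for $i<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{t:sep} reduces to the case of a Peano continuum, which is \cite[Theorem IV.6.7]{Wil}. If \ref{t:loop} fails, all components of $C$ are dendrites or points. Then $\check H^1(C;\Z/2)=0$, and $Y\setminus C$ is connected by duality. In \ref{t:circle}, if the image is an arc, each of its interior points has two preimages.

For \ref{t:chain}, take a minimal finite subcover. It suffices to show that the boundaries of two intersecting members $D,D'$ meet. Neither member contains the other. If the boundaries were disjoint, we would thus have $\partial D\subset D'$ and $\partial D'\subset D$, and $D\cup D'$ would be open and closed.
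\end{proof}

Let $T$ be a dense subset of a bounded interval $(a,b)$, and let $\EE=(E_t)_{t\in T}$ be an increasing family of open subsets of $Y$. With $s$ ranging over $T$, put
$$X(\EE)=\{(z,t)\in Y\times[a,b]: z\notin E_s\text{ for }s<t,\ z\in\bar{E_s}\text{ for }s>t\}.$$
This set is closed, and its fiber over $z$ is the non-empty interval
$$\bigl[\inf(\{b\}\cup\{s:z\in\bar{E_s}\}),\ \inf(\{b\}\cup\{s:z\in E_s\})\bigr].$$
If $\bar{E_s}\subset E_t$ whenever $s<t$, then $X(\EE)$ is the graph of a continuous function. The next lemma allows the boundaries to touch.

\begin{lemma}\label{lem:surface}
Let $V\subset Y$ be a chart and let $T$ be countable. Let $\EE=(E_t)_{t\in T}$ be an increasing family of Jordan domains in $V\cup\{\infty\}$ whose boundaries lie in one compact subset of $V$. Regard them as subsets of $Y$, replacing $\infty$ by $Y\setminus V$. Then $X(\EE)$ is a connected $2$-manifold without boundary.
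\end{lemma}
\begin{proof}
The set $X(\EE)$ is connected, and over a neighborhood of $Y\setminus V$ it is the graph of a constant. So it suffices to show that the same construction over $S=V\cup\{\infty\}$ gives a sphere. For $Q\subset T$, let $X_Q$ be the compact set of all $(z,\xi)\in S\times[0,1]^Q$ such that, for $s,t\in Q$,
$$z\in E_t\Rightarrow\xi_t=0,\qquad z\notin\bar{E_t}\Rightarrow\xi_t=1,\qquad(s<t,\ \xi_t>0)\Rightarrow\xi_s=1.$$
Suppose that $Q$ is finite and that $X_Q$ is a sphere projecting onto $S$, as is the case for $Q=\emptyset$. Let $t\in T\setminus Q$. The open subsets
\begin{align*}
U_0&=\{z\in E_t,\text{ or }\xi_s<1\text{ for some }s<t\},\\
U_1&=\{z\notin\bar{E_t},\text{ or }\xi_s>0\text{ for some }s>t\}
\end{align*}
of $X_Q$ are non-empty and disjoint. The rest of $X_Q$ is the Jordan curve $J=\partial E_t\times\{\xi^*\}$, where $\xi^*_s=1$ for $s<t$ and $\xi^*_s=0$ for $s>t$. Hence $U_0$ and $U_1$ are the two sides of $J$, and
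$$X_{Q\cup\{t\}}=(U_0\times\{0\})\cup(J\times[0,1])\cup(U_1\times\{1\})$$
is a sphere. Its projection onto $X_Q$ collapses an annulus to a circle, so it is a uniform limit of homeomorphisms. By Brown's theorem \cite{Bro}, an inverse limit of spheres under such maps is a sphere. Thus $X_T$ is a sphere.

On $X_T$ we have
$$\sup(\{a\}\cup\{t:\xi_t>0\})=\inf(\{b\}\cup\{t:\xi_t<1\})=:H(\xi).$$
The first expression is lower and the second is upper semicontinuous, so $H$ is continuous. The map $(z,\xi)\mapsto(z,H(\xi))$ takes $X_T$ onto $X(\EE)$. The equation $H(\xi)=t$ determines $\xi_s$ for all $s\neq t$, so the fibers are points or arcs. Moore's theorem on decompositions of the sphere into non-separating continua \cite[Section 25]{Dav} shows that $X(\EE)$ is a sphere.
\end{proof}

\subsection{Rectifiability}
Let $R\subset Y$ be a countably $2$-rectifiable Borel set and let $\eta>0$. By Kirchheim \cite[Lemma 4]{Kir}, almost all of $R$ is a countable union of compact sets $K$, each having a map $\Phi$ into a normed plane with
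\begin{equation}\label{eq:kirchheim}
d(z,z')\le\|\Phi(z)-\Phi(z')\|\le(1+\eta)d(z,z'),\qquad z,z'\in K.
\end{equation}
The next lemma is a special case of a result of Meier and Rajala \cite{MR}. We give a short proof, following that of \cite[Theorem 5.1]{MN}.

\begin{lemma}\label{lem:rect}
There is a countably $2$-rectifiable Borel set $R\subset Y$ such that, for every Lipschitz function $\psi$ and a.e.\ $t$, every arc $\alpha\subset\psi^{-1}(t)$ is rectifiable and satisfies $\HH^1(\alpha\setminus R)=0$.
\end{lemma}
\begin{proof}
It suffices to treat arcs in the interior of one closed disk $Z\subset Y$. By the uniformization theorem of Ntalampekos and Romney \cite{NR} (see \cite[Section 2.4 and Theorem 2.10]{MN}), there is a continuous monotone surjection $\phi\colon\bar\D\to Z$ that is a uniform limit of homeomorphisms and has an upper gradient $g\in L^2$. Outside a null set $N$, the disk $\D$ is a countable union of compact sets on which $\phi$ is Lipschitz \cite[Theorem 8.1.49]{HKST}. Put $R=\phi(\D\setminus N)$.

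The function $v=\psi\circ\phi|_\D$ is continuous and lies in $W^{1,2}(\D)$. By the coarea formula \cite{MSZ}, for a.e.\ $t$ we have $\int_{v^{-1}(t)}(1+g)\,d\HH^1<\infty$ and $\HH^1(v^{-1}(t)\cap N)=0$. For such $t$, the set $\phi^{-1}(\alpha)\subset\D$ is a continuum of finite length. It contains an arc $\beta$ joining preimages of the endpoints of $\alpha$. Then $\phi(\beta)=\alpha$ and $\phi$ is absolutely continuous on $\beta$, which gives the claim.
\end{proof}

\subsection{Good curves}
Let $K$ be a compact subset of an open set $V\subset Y$. A \emph{test function} for $(K,V)$ is a Lipschitz function $\psi\colon Y\to[0,1]$ with compact support in $V$ that equals $1$ near $K$. Define
$$P(K,V)=\inf_\psi\int_0^1\HH^1(\psi^{-1}(t))\,dt<\infty,\qquad P(K)=\sup_{V\supset K}P(K,V).$$

\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}
\item\label{p:sub} $P(K\cup K')\le P(K)+P(K')$.
\item\label{p:mon} If $K\subset K'$ and $\mu(K')=0$, then $P(K)\le P(K')$.
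\item\label{p:level} If $\psi$ is Lipschitz, then for a.e.\ $t$ every compact $K\subset\psi^{-1}(t)$ satisfies $P(K)\le2\HH^1(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{p:sub}, take the maximum of two test functions. Next, fix a test function $\chi$ for $(K,V)$. If $\phi\colon Y\to[0,1]$ is Lipschitz and equals $1$ near $K$, then $\min\{\chi,\phi\}$ is a test function, and \eqref{eq:coarea} gives
\begin{equation}\label{eq:cut}
P(K,V)\le\int_0^1\HH^1(\phi^{-1}(s)\cap V)\,ds+C_\chi\,\mu(V\cap\{\phi>0\}).
\end{equation}
Part \ref{p:mon} follows by taking almost optimal test functions $\phi$ for $K'$ whose supports have measure tending to zero.

For \ref{p:level}, let $V$ range over the finite unions of members of a countable base of precompact open sets. Almost every $t$ satisfies $\mu(\psi^{-1}(t))=0$ and is a Lebesgue point of all the functions $s\mapsto\HH^1(\psi^{-1}(s)\cap V)$. Insert
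\begin{equation}\label{eq:phidelta}
\phi_\delta=\min\{1,(2-|\psi-t|/\delta)^+\}
\end{equation}
in \eqref{eq:cut} and let $\delta\to0$. This gives $P(K,V)\le2\HH^1(\psi^{-1}(t)\cap V)$. Now let $V$ shrink to $K$.
\end{proof}

We call a rectifiable curve $\gamma$ \emph{good} if $P(|\gamma'|)\le2\ell(\gamma')$ for all subcurves $\gamma'$, constant ones included. Subcurves and concatenations of good curves are good. So are all rectifiable curves in almost every level set of a Lipschitz function. Goodness is a local property, and hence is preserved by local isometries. A \emph{good domain} is a Jordan domain whose boundary is a good curve.

\begin{lemma}\label{lem:good}\leavevmode
\begin{enumerate}
\item\label{g:small} Every point $z$ lies in arbitrarily small good domains. If $P(\{z\})=0$, their boundaries can be taken arbitrarily short.
\item\label{g:dist} If $\alpha$ is an arc from $x$ to $y$, then $d^*(x,y)\le P(\alpha)/2$. If $\gamma$ is a good curve from $x$ to $y$, then $d^*(x,y)\le\ell(\gamma)$.
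\item\label{g:join} Any two points that lie on non-constant good curves are joined by a good curve.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a point or an arc in a chart $V$, and let $a>P(K,V)$. For a suitable test function $\psi$, a set of $t\in(0,1)$ of positive measure has $\HH^1(\psi^{-1}(t))<a$. By Lemma \ref{lem:top}\ref{t:sep}, for almost all of these $t$ there is a good domain $D$ with $K\subset D\subset V$ and $\partial D\subset\psi^{-1}(t)$. This proves \ref{g:small}.

For \ref{g:dist}, fix $r>0$ and take $K=\alpha$. An arc has arbitrarily small chart neighborhoods. So we may assume that $V$ contains neither the component of $x$ in $B(x,r)$ nor that of $y$ in $B(y,r)$. Then $\partial D$ meets both balls, and a subarc of length less than $a/2$ joins them. This gives the first claim. The second follows by applying Lemma \ref{lem:P}\ref{p:mon} to an arc in $|\gamma|$.

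For \ref{g:join}, cover a path between the points by good domains and apply Lemma \ref{lem:top}\ref{t:chain}. If the domains are small enough, $\partial D_1$ and $\partial D_m$ meet the two given curves.
\end{proof}

\begin{lemma}\label{lem:cap}
A point $y$ has zero $1$-capacity if and only if $P(\{y\})=0$.
\end{lemma}
\begin{proof}
If $y$ has zero $1$-capacity, apply \eqref{eq:coarea} to $\min\{1,2\psi^+\}$. Conversely, let $V\ni y$ be a chart, and let $\psi$ be an $M$-Lipschitz test function for $(\{y\},V)$ with $\int_0^1\HH^1(\psi^{-1}(t))\,dt<\eps$. Choose an open set $O\subset V$ with $M\mu(O)<\eps$ that contains all points of $V$ where \eqref{eq:upper} fails. The function $m(t)=\mu(O\cap\{\psi<t\})$ is non-decreasing, so some $t\in(0,1)$ satisfies
$$\HH^1(\psi^{-1}(t))+Mm'(t)<2\eps.$$
Let $\alpha\subset\psi^{-1}(t)$ be a Jordan curve surrounding $y$ in $V$.

Cover $\alpha\setminus O$ by finitely many small balls $B(z_i,3r_i)$ centered on it, such that the balls $B(z_i,r_i)$ are disjoint and $\mu(B(z_i,7r_i))\le4(7r_i)^2$. Then $\sum r_i\le\HH^1(\alpha)<2\eps$. The maximum $\psi_1$ of the usual cut-off functions of these balls equals $1$ on an open set $U\supset\alpha\setminus O$, and $\int\lip(\psi_1)\,d\mu\le C\eps$ with $C$ absolute.

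Let $\chi$ be a test function for $(\alpha\setminus U,O)$ and put $\psi_2=\min\{\chi,\phi_\delta\}$, with $\phi_\delta$ as in \eqref{eq:phidelta}. As $\delta\to0$,
$$\int\lip(\psi_2)\,d\mu\le\frac M\delta\,\mu(O\cap\{|\psi-t|\le2\delta\})=4Mm'(t)+o(1)<9\eps.$$
The function $\max\{\psi_1,\psi_2\}$ has compact support in $V$ and equals $1$ near $\alpha$. Redefining it to be $1$ inside $\alpha$ shows that $y$ has zero $1$-capacity.
\end{proof}

\section{Proof of the main theorem}

\subsection{Sufficient conditions}
The first lemma adapts the proof of \cite[Lemma 3.7]{MN}.

\begin{lemma}\label{lem:monotone}
Let $f\colon X\to Y$ belong to $\FF(Y)$ and let $y\in Y$. There are no disjoint precompact open sets $U_1,U_2\subset X$ with $y\in f(U_i)\setminus f(\partial U_i)$ for $i=1,2$. In particular, a compact fiber of $f$ is connected, and a fiber that contains no non-degenerate continuum is a point.
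\end{lemma}
\begin{proof}
Suppose that such sets exist. By \cite[Lemma 3.2]{MN}, almost every point of $Y$ has one preimage. So almost every point of $X$ is the only point of its fiber. By \eqref{eq:coarea}, for a.e.\ $r$ the same holds at $\HH^1$-a.e.\ point of $f^{-1}(S(y,r))$, and this set has locally finite length. For almost every small $r$, the set $S(y,r)$ contains the boundary of a Jordan domain $D\ni y$ with $\bar D\cap f(\partial U_1\cup\partial U_2)=\emptyset$.

The boundary of $U_i\cap f^{-1}(D)$ is a compact subset of $U_i\cap f^{-1}(\partial D)$ that separates $X$. By Lemma \ref{lem:top}\ref{t:loop} it contains a Jordan curve $\beta_i$, and $f(\beta_i)=\partial D$ by Lemma \ref{lem:top}\ref{t:circle}. Thus every point of $\beta_1$ shares its fiber with a point of $\beta_2$, a contradiction. For the last assertion, recall that a locally compact metric space without non-degenerate continua has a base of compact open sets.
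\end{proof}

\begin{lemma}\label{lem:inj}
If $f\in\FF(Y)$ and $y$ has zero $1$-capacity, then $f^{-1}(y)$ is a point.
\end{lemma}
\begin{proof}
Suppose not. The fiber has measure zero, and hence empty interior. By Lemma \ref{lem:monotone}, some closed disk $Z\subset X$ contains non-degenerate continua $A\subset f^{-1}(y)$ and $B\subset X\setminus f^{-1}(y)$. There is $c>0$ such that every subset of $Z\setminus(A\cup B)$ separating $A$ from $B$ in $Z$ has diameter at least $c$.

Let $f$ be $L$-Lipschitz, and take $\psi$ as in the definition of zero $1$-capacity, with $V=Y\setminus f(B)$. Since $f$ preserves area, $\int\lip(\psi\circ f)\,d\mu<L\eps$. By \eqref{eq:coarea}, the level set of $\psi\circ f$ at some $t\in(0,1)$ has length at most $2L\eps$. A component of its intersection with $Z$ separates $A$ from $B$, so $c\le2L\eps$. This is false for small $\eps$.
\end{proof}

The next lemma compares metric differentials, as in \cite[Proposition 4.1]{CS} and \cite[Lemma 3.3]{MN}. Up to the constant for $L>1$, it also follows from \cite{MR}.

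\begin{lemma}\label{lem:length}
Let $f\colon X\to Y$ be an $L$-Lipschitz homeomorphism in $\FF(Y)$. Put $\lambda=1$ if $L=1$ and $\lambda=2L$ otherwise. Then
$$d(f^{-1}(x),f^{-1}(y))\le\lambda\,d^*(x,y),\qquad x,y\in Y.$$
\end{lemma}
\begin{proof}
Let $\phi$ be a bi-Lipschitz map from a compact subset of $\R^2$ into $X$. By the differentiation theorem and the area formula of \cite{Kir}, at almost every point the metric differentials $N$ of $\phi$ and $\widetilde N$ of $f\circ\phi$ are norms whose unit balls $B,\widetilde B$ have equal area. Also $B\subset L\widetilde B$.

We claim that $N\le\lambda\widetilde N$. This is clear for $L=1$. In general, let $\widetilde N(v)=1$ and let $h$ be the largest Euclidean distance from a point of $B$ to the line $\R v$. The longest chord of $B$ parallel to $v$ is the central one, and $\widetilde B$ contains $\pm v$ and $L^{-1}B$. Hence $2h|v|/L\le|\widetilde B|=|B|\le4h|v|/N(v)$, which proves the claim.

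Let $R\subset X$ be as in Lemma \ref{lem:rect} and let $\eps>0$. We apply \cite[Lemma 4]{Kir} to the maps $\phi$ and $f\circ\phi$. It splits almost all of $R$ into countably many disjoint Borel sets on which $d(z,z')\le(\lambda+\eps)d(f(z),f(z'))$. Let $\psi\colon Y\to\R$ be Lipschitz. For a.e.\ $t$, these sets cover $\HH^1$-almost all of every arc in $(\psi\circ f)^{-1}(t)$. Thus $\ell(f^{-1}(\alpha))\le(\lambda+\eps)\ell(\alpha)$ for every arc $\alpha\subset\psi^{-1}(t)$. The lemma follows from the definition of $d^*$ and the continuity of $f^{-1}$.
\end{proof}

\subsection{Thin sets}
Let $W$ be a metric surface. We give $W\times\R$ the maximum metric, and write $G_t=\{z:(z,t)\in G\}$ for $G\subset W\times\R$. We call $G$ \emph{thin} if it is covered by an $\HH^2$-null set and countably many graphs of $1$-Lipschitz functions on $W$. By McShane's extension theorem this is a local property.

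\begin{lemma}\label{lem:area}\leavevmode
\begin{enumerate}
\item\label{a:area} If $X\subset W\times\R$ is closed and thin, and its fibers over $W$ are non-empty intervals, then the projection $f\colon X\to W$ is area-preserving.
\item\label{a:thin} If $\EE=(E_t)_{t\in T}$ is an increasing family of open sets and $\partial E_t\subset G_t$ for a closed thin set $G$, then $X(\EE)$ is thin.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{a:area} The projection is isometric on each $1$-Lipschitz graph. Let $N\subset W$ be a Borel null set containing the image of the part of $X$ not covered by the graphs. Then $f^{-1}(N)$ is null. The fibers over $W\setminus N$ are countable, so they are points. Thus $X\setminus f^{-1}(N)$ splits into countably many Borel sets that $f$ maps isometrically onto disjoint Borel sets.

\ref{a:thin} Let $(z,t)\in X(\EE)\setminus G$ with $a<t<b$. Some connected neighborhood $O$ of $z$ misses $\partial E_s$ for all $s\in T$ near $t$. Hence $O\cap\bar{E_s}=\emptyset$ for $s<t$ and $O\subset E_s$ for $s>t$. So the part of $X(\EE)$ over $O$ is $O\times\{t\}$. By separability, $X(\EE)\setminus G$ is covered by countably many graphs of constants.
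\end{proof}

Our thin sets arise as follows. Let $\Sigma\subset W$ be closed and discrete, $u_0\colon\Sigma\to\R$, and $0<\kappa<1$. Define
\begin{equation}\label{eq:u}
u(z)=\kappa\inf\{u_0(q)+\ell(\gamma):q\in\Sigma,\ \gamma\text{ a good curve from }q\text{ to }z\}.
\end{equation}
We assume that $u$ is real-valued on all non-constant good curves. It is then $\kappa$-Lipschitz along them with respect to arclength. Let $\DD$ be the family of good domains of diameter less than $\delta$, where $\delta\in(0,\infty]$ is such that no two of them cover $W$. Put
\begin{equation}\label{eq:G}
G=\{(z,t)\in W\times\R:t\in u(\partial D)\text{ whenever }z\in D\in\DD\}.
\end{equation}
Each $u(\partial D)$ is a compact interval of length at most $\kappa\ell(\partial D)/2$. So $G$ is closed, and it is bounded over compact subsets of $W$.

\begin{thm}\label{thm:graph}
The set $G$ is thin and has locally finite $\HH^2$-measure.
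\end{thm}

We postpone the proof to Section \ref{sec:graph}. Call a non-empty connected set \emph{large} if it is a union of non-constant good curves and lies in no member of $\DD$.

\begin{lemma}\label{lem:nested}
Let $\Lambda$ be a large set on which $u<s$. For $t\ge s$, the set $\Lambda$ lies in a component $E_t$ of $W\setminus G_t$. The sets $E_t$ increase with $t$, $\partial E_t\subset G_t$, and $\bar{E_t}$ misses every large set on which $u>t$.
\end{lemma}
\begin{proof}
If $z$ lies on a non-constant good curve, then $P(\{z\})=0$. By Lemma \ref{lem:good}\ref{g:small}, there are $D\in\DD$ containing $z$ whose boundaries are arbitrarily short and meet arbitrarily short subcurves through $z$. Thus $z\in G_t$ implies $t=u(z)$. In particular, $\Lambda$ misses $G_t$ for $t\ge s$.

Let $z\in\Lambda$ and $z'\in E_t$. A path from $z$ to $z'$ in $E_t$ is covered by domains $D\in\DD$ with $t\notin u(\partial D)$. Choose $D_1,\dots,D_m$ among them by Lemma \ref{lem:top}\ref{t:chain}. Since $\partial D_1$ meets $\Lambda$, we have $u<t$ on $\partial D_1$, and by induction on $\partial D_m$. Hence $z'\notin G_{t'}$ for $t'\ge t$, which gives $E_t\subset E_{t'}$. Also, a large set containing $z'$ meets $\partial D_m$. So a large set on which $u>t$ misses $E_t$. It misses $\partial E_t\subset G_t$ by the first paragraph.
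\end{proof}

\subsection{Realizing the level distance}

\begin{proposition}\label{prop:dual}
Suppose that all points of $Y$ have zero $1$-capacity. Let $\mathcal V$ be the set of continuous functions $Y\to\R$ with thin graph. Then
$$d^*(x,y)\le\sup_{v\in\mathcal V}|v(x)-v(y)|,\qquad x,y\in Y.$$
\end{proposition}
\begin{proof}
Let $x\ne y$, $0<r<d(x,y)/2$, $0<\kappa<1$, and $0<a<b:=\kappa d_r^*(x,y)$. By Lemmas \ref{lem:cap} and \ref{lem:good}, there are good domains $D_0\ni x$ and $D_1\ni y$, with closures in $B(x,r/2)$ and $B(y,r/2)$, such that $\ell(\partial D_0)<a$. Define $u$ on $W=Y$ by \eqref{eq:u}, where $\Sigma$ is one point of $\partial D_0$ and $u_0=0$. By Lemma \ref{lem:good}, $u$ is finite on non-constant good curves, $u<a$ on $\partial D_0$, and $u\ge b$ on $\partial D_1$. In particular, $b<\infty$.

Define $G$ with $\delta$ so small that $\partial D_0$ and $\partial D_1$ are large. Every point lies in members of $\DD$ with arbitrarily short boundary, so the sets $G_t$ are pairwise disjoint. For $t\in(a,b)$, let $E_t$ be given by Lemma \ref{lem:nested} with $\Lambda=\partial D_0$. If $s<t$, the connected set $\bar{E_s}$ misses $G_t$, so $\bar{E_s}\subset E_t$.

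Put $E_t'=(E_t\cup D_0)\setminus\bar{D_1}$. Since $\partial D_0\subset E_t$ and $\partial D_1\cap\bar{E_t}=\emptyset$, we still have $\partial E'_t\subset G_t$ and $\bar{E'_s}\subset E'_t$. By Lemma \ref{lem:area}\ref{a:thin}, the set $X((E'_t)_t)$ is the graph of some $v\in\mathcal V$, and $v(x)=a$, $v(y)=b$. Now let $a\to0$, $\kappa\to1$, and $r\to0$.
\end{proof}

\subsection{Failure of injectivity}

\begin{lemma}\label{lem:pinch}
Let $W$ be a metric surface admitting a local isometry into $Y$. Let $G\subset W\times\R$ be a closed thin set of locally finite $\HH^2$-measure, and let $(E_t)_{a<t<b}$ be an increasing family of open sets with $\partial E_t\subset G_t$. Suppose that there are connected sets $A\subset\bigcap_tE_t$ and $B\subset W\setminus\bigcup_t\bar{E_t}$ with $\bar A\cap\bar B\ne\emptyset$. Then $\FF_1(Y)$ contains a proper map that is not injective.
\end{lemma}
\begin{proof}
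Let $z\in\bar A\cap\bar B$, and identify a small chart $V\ni z$ with its isometric image in $Y$. By \eqref{eq:coarea} applied on $G$, we may shrink the interval so that $E_a$ and $E_b$ are defined and have boundaries of locally finite length. Then $S(z,r)$ meets these boundaries in a finite set for almost every small $r$. So there is a Jordan domain $D\ni z$ with $\bar D\subset V$ such that $\partial D\cap(\partial E_a\cup\partial E_b)$ is finite.

We may assume that $A,B\subset D$. Indeed, let $A'$ be the component of $E_a$ containing $A$. If $A'\not\subset D$, each component of $A'\cap D$ has a boundary point in $A'\cap\partial D$. The latter set has finitely many components, each adjacent to only one component of $A'\cap D$. So $A'\cap D$ has finitely many components, and we replace $A$ by one whose closure contains $z$. The same argument applies to $B$ and $W\setminus\bar{E_b}$.

Put $h=a+\dist(\cdot,A)$ on $Y$, and decrease $b$ so that $\{h\le b\}$ is a compact subset of $V$. Let $G'$ be the part of the union of $G$ and the graph of $h$ that lies in $\{h\le b\}\times[a,b]$. It is compact and thin, and $\HH^2(G')<\infty$. The sets $E'_t=E_t\cap\{h<t\}$ contain $A$ and satisfy $\partial E'_t\subset G'_t$. Choose a countable dense set $T\subset(a,b)$ with $\HH^1(G'_t)<\infty$ for $t\in T$.

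We work in the sphere $V\cup\{\infty\}$. For $t\in T$, let $A_t$ be the component of $E'_t$ containing $A$, and let $B_t$ be the component of the complement of $\bar{A_t}$ containing $B$. Then $\partial B_t\subset\partial A_t\subset G'_t$. By Lemma \ref{lem:top}\ref{t:sep}, a Jordan curve in $\partial B_t$ separates $A_t$ from $B_t$. This curve contains $\bar{A_t}\cap\bar{B_t}$, so it equals $\partial B_t$ and passes through $z$.

The complements of the sets $\bar{B_t}$ thus form a family $\EE$ as in Lemma \ref{lem:surface}. By that lemma and Lemma \ref{lem:area}, $X(\EE)$ is a metric surface whose projection to $Y$ is a proper map in $\FF_1(Y)$. The fiber over $z$ is $\{z\}\times[a,b]$.
\end{proof}

\begin{proposition}\label{prop:noninj}
If some $y\in Y$ does not have zero $1$-capacity, then $\FF_1(Y)$ contains a proper map that is not injective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cap}, $4c:=P(\{y\},V)>0$ for some chart $V\ni y$. We identify $(V,y)$ topologically with $(\R^2,0)$. Let $p\colon W\to V\setminus\{y\}$ be the universal cover, $\theta\colon W\to\R$ the angle function, and $\tau$ the deck transformation that increases $\theta$ by $2\pi$. Define a distance on $W$ as the infimum of $\sum d(p(z_{i-1}),p(z_i))$ over finite chains with $|\theta(z_{i-1})-\theta(z_i)|<1$. A short chain starting at a given point stays in one sheet over a narrow sector. So $W$ is a metric surface, $p$ is a local isometry, and $\tau$ is an isometry.

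\smallskip\noindent
\emph{Step 1. A closed good curve $\gamma$ in $V\setminus\{y\}$ with winding number $k$ has length at least $2c|k|$.}
Let $k\ne0$. Given a test function for $(|\gamma|,V)$, redefine it to be $1$ on the component of $V\setminus|\gamma|$ containing $y$. This yields a test function for $(\{y\},V)$, so $4c\le P(|\gamma|)\le2\ell(\gamma)$.

Now choose a shortest parameter interval on which $\gamma$ is closed and has non-zero winding number. The trace of a lift of this subloop contains an arc between its endpoints. By minimality, the arc projects to a Jordan curve, so the subloop has winding number $\pm1$. Deleting the subloop shortens $\gamma$ by at least $2c$ and changes the winding number by one. This can be done $|k|$ times.

\smallskip\noindent
\emph{Step 2. A periodic family of open sets.}
Lift the boundary of a small good domain around $y$ to a line $\Lambda\colon\R\to W$ with $\Lambda(r+1)=\tau\Lambda(r)$. Define $u$ by \eqref{eq:u} with $\kappa=1/2$, $\Sigma=\Lambda(\Z)$, and $u_0(\Lambda(k))=2ck$. A point $z$ on a non-constant good curve is joined to $\Lambda(0)$ by a good curve, say of length $\ell_0$. By Step 1, every good curve from $\Lambda(k)$ to $z$ has length at least $2c|k|-\ell_0$. Hence $u(z)$ is real. Also $u\circ\tau=u+c$, so $u(\Lambda(r))\to\pm\infty$ as $r\to\pm\infty$.

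Define $G$ by \eqref{eq:G} with $\delta=\infty$. Then $\tau G_t=G_{t+c}$, and all rays of $\Lambda$ are large. Let $A_t$ be the component of $W\setminus G_t$ that contains $\Lambda(r)$ for $r$ near $-\infty$. Let $B_t$ be the component of $W\setminus\bar{A_t}$ that contains $\Lambda(r)$ for $r$ near $+\infty$. By Lemma \ref{lem:nested}, these sets exist, $A_t$ increases, $B_t$ decreases, and
$$\partial B_t\subset\partial A_t\subset G_t,\qquad\tau B_t=B_{t+c}.$$
If $\bar{A_a}\cap\bar{B_b}\ne\emptyset$ for some $a<b$, we conclude by Theorem \ref{thm:graph} and Lemma \ref{lem:pinch}, with $E_t=A_t$, $A=A_a$, and $B=B_b$.

\smallskip\noindent
\emph{Step 3. The remaining case.}
We may now assume that $\bar{B_b}$ misses $\bar{A_a}$, and hence $\bar{B_b}\subset B_a$, whenever $a<b$. Put $v(z)=\inf\{t:z\notin\bar{B_t}\}$. A path from $z$ to $\Lambda(0)$ misses $G_t$ for large $|t|$. So $z\in A_t$ and $z\in B_{-t}$ for large $t$, and $v(z)$ is real. The function $v$ is continuous, $v\circ\tau=v+c$, and $v=t$ on $\partial B_t$. Its graph is thin by Lemma \ref{lem:area}\ref{a:thin}, applied to the sets $W\setminus\bar{B_t}$ for $t$ in bounded intervals.

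The function $\dist(v,c\Z)$ descends to a continuous function $w$ on $V\setminus\{y\}$ with thin graph. The union $G''$ of this graph and $\{y\}\times\R$ is closed and thin in $V\times\R$. It has locally finite measure by Lemma \ref{lem:area}\ref{a:area}, applied over $V\setminus\{y\}$. For $0<t<c/2$, the open sets $E_t=\{w<t\}$ have boundary in $G''_t$, relative to $V$.

Put $A=p(\partial B_0)$ and $B=p(\partial B_{c/2})$, so that $w=0$ on $A$ and $w=c/2$ on $B$. Both $\bar{B_t}$ and $W\setminus B_t$ are connected and the plane $W$ is unicoherent. Hence $\partial B_t$ is connected, and so are $A$ and $B$. Along the lift of any Jordan curve around $y$, the function $v$ runs from $-\infty$ to $\infty$, so this lift meets every $\partial B_t$. Therefore $y\in\bar A\cap\bar B$. Lemma \ref{lem:pinch}, applied to the surface $V$, completes the proof.
\end{proof}

\subsection{Conclusion of the proofs}

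\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \ref{m:inj} follows from Lemma \ref{lem:inj}, invariance of domain, and Proposition \ref{prop:noninj}. For $v\in\mathcal V$, the projection $f_v$ of the graph of $v$ onto $Y$ belongs to $\FF_1(Y)$ by Lemma \ref{lem:area}. So \ref{m:dual} follows from Proposition \ref{prop:dual} and Lemma \ref{lem:length}. In \ref{m:bld}, necessity follows from \ref{m:dual}, and the other claims follow by applying Lemma \ref{lem:length} to the endpoints of subcurves.

Suppose that the condition in \ref{m:qc} holds and that $f\in\FF(Y)$ is $L$-Lipschitz. For almost every curve $\gamma$ in $Y$, the condition holds on all subcurves. Lemma \ref{lem:length} then gives $\ell(f^{-1}\circ\gamma')\le2L\ell(\gamma')$ for all subcurves $\gamma'$. Since $f$ preserves area, transporting admissible functions yields
$$L^{-2}\Mod\Gamma\le\Mod f(\Gamma)\le4L^2\Mod\Gamma.$$

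Conversely, suppose that all maps $f_v$ are quasiconformal. Then $f_v^{-1}\in N^{1,2}_{\mathrm{loc}}$ by Williams's theorem (see \cite[Theorem 2.8]{MN}), so $v$ is absolutely continuous on almost every curve. Countably many closed sets, on each of which $v$ is $1$-Lipschitz, cover $Y$ up to a null set. Almost every curve has length zero in that null set. Hence $|v(\gamma(a))-v(\gamma(b))|\le\ell(\gamma)$ for almost every $\gamma$. Apply this to a countable subset of $\mathcal V$ that is dense for locally uniform convergence, and use Proposition \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
A $1$-Lipschitz surjection between spaces of the same finite area is area-preserving. The second condition in (ii) says that $d^*=d$. So (ii) implies (i) by Theorem \ref{thm:main}. The converse holds because the surfaces constructed in Propositions \ref{prop:dual} and \ref{prop:noninj} are compact when $Y$ is.
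\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The functions $(1-2d(y,\cdot)/r)^+$ show that every point has zero $1$-capacity, which gives the first claim. For the second, let $\gamma\colon[0,\ell]\to Y$ be an arc parametrized by arclength, and let $K'>K$ and $\eps>0$. Cover $[0,\ell]$, with multiplicity at most two, by finitely many intervals $(s_i-r_i,s_i+r_i)$ such that $r_i<\eps$ and $\mu(B(\gamma(s_i),2r_i))\le4K'r_i^2$. Then $\sum r_i\le\ell+2\eps$. Test with the maximum of the functions $\min\{1,(2-d(\gamma(s_i),\cdot)/r_i)^+\}$ and use \eqref{eq:coarea}. Letting $\eps\to0$ and $K'\to K$ gives $P(|\gamma|)\le16K\ell/\pi$. The trace of any curve contains an arc with the same endpoints. So Lemma \ref{lem:good}\ref{g:dist} verifies the condition of Theorem \ref{thm:main}\ref{m:bld} with constant $8K/\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reciprocal}]
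By \cite[Theorem 1.4(2)]{MN}, every $f\in\FF_1(Y)$ is a quasiconformal homeomorphism that preserves the length of almost every curve. This gives sufficiency. Conversely, rigidity gives $d^*=d$. If $\Mod\Gamma=0$, some Borel function in $L^2$ has infinite integral over all rectifiable curves in $\Gamma$. By \eqref{eq:coarea}, almost no level set of a Lipschitz function contains an arc of $\Gamma$. So the families in the statement have positive modulus.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
A rigid surface need not be reciprocal. Let $Y$ be the completion of $(0,\infty)\times\mathbb S^1$ with the Riemannian metric $dr^2+r\,d\theta^2$. It is a plane with one singular point $o$. Since $\mu(B(o,r))=4\pi r^{3/2}/3$, all points have zero $1$-capacity. The circles around $o$ have length tending to zero, so distances are almost realized by smooth arcs that avoid $o$. Hence $d^*=d$, and every map in $\FF_1(Y)$ is an isometry. But the radial segments from $o$ to $S(o,1)$ have modulus $2\pi(\int_0^1r^{-1/2}\,dr)^{-1}>0$, which is impossible in a reciprocal surface.

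By contrast, collapsing a unit segment in $\R^2$ \cite[Example 4.1]{MN} produces a point with $\mu(B(y,r))=2r+\pi r^2$. So the first hypothesis of Corollary \ref{cor:growth} cannot be weakened to $\mu(B(y,r))=O(r)$.
\end{example}

\begin{example}\label{ex:cantor}
We show that the level distance can exceed the essential distance, and that zero $1$-capacity does not imply quasiconformality. We use a weighted plane of the kind studied in \cite{IR}. Let $C\subset[0,1]$ be the Cantor set obtained by removing $2^{n-1}$ middle intervals of length $10^{-n}$ at step $n$. Its gaps have total length $1/8$. Let $C'$ be the ternary Cantor set, $\nu$ its natural measure, and $s=\log2/\log3$. Put $E=C\times C'$, and let $Y$ be $\R^2$ with the distance $\inf_\gamma\int_\gamma\chi_{\R^2\setminus E}\,ds$.

Every point lies in arbitrarily small rectangles whose boundaries miss $E$. Hence the identity $f\colon\R^2\to Y$ is a homeomorphism. Cut-off functions that vary only near these boundaries show that all points of $Y$ have zero $1$-capacity. The map $f$ is $1$-Lipschitz and locally isometric off the null set $E$, so $f\in\FF_1(Y)$. Therefore $d^*((0,0),(1,0))\ge1$.

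For $r>0$, consider the curves
$$x\mapsto(x,p+q\dist(x,C)),\quad x\in[0,1],\qquad p\in C'\cap[0,r),\ q\in(0,1).$$
In $Y$ they join the $r$-balls around $(0,0)$ and $(1,0)$ and have length at most $\sqrt2/8$. For $h>0$, the image of $d\nu\,dq$ under $(p,q)\mapsto p+qh$ has mass at most one and density $O(h^{s-1})$. The function $\dist(x,C)^{s-1}$ is integrable over $[0,1]\setminus C$, since $10^s>2$. Averaging the admissibility condition over $(p,q)$ and applying the Cauchy--Schwarz inequality shows that the family has positive modulus in $Y$. Thus the essential distance between the two points is at most $\sqrt2/8$. In $\R^2$ the same curves meet $E$ in positive length and have modulus zero. So $f$ is not quasiconformal.
\end{example}

\begin{example}
Let $n\ge3$ and $m\ge n-1$. Let $S$ be a sphere that is Riemannian away from one point $o$, near which the metric is $dr^2+r^{2m}d\theta^2$. Let $X$ be the product of $S$ with a flat $(n-2)$-torus, and let $I$ be the product of $\{o\}$ with a short segment. The quotient $Y=X/I$ is homeomorphic to $X$. The projection is $1$-Lipschitz and preserves $\HH^n$, but it is not injective. The preimage of an $r$-ball of $Y$ lies in the union of an $r$-ball of $X$ and the $r$-neighborhood of $I$. These have measure $O(r^n)$ and $O(r^{m+1})$. So $Y$ is upper Ahlfors $n$-regular, and its points have zero $1$-capacity with respect to $\HH^n$.
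\end{example}

\section{Graphs of distance functions}\label{sec:graph}

It remains to prove Theorem \ref{thm:graph}. Let $u$, $\DD$, and $G$ be as in \eqref{eq:u} and \eqref{eq:G}, and let $R\subset W$ be as in Lemma \ref{lem:rect}. Let $F$ be the projection of $G$ to $W$, with the countable set $\Sigma$ removed. It is a Borel set. Near a point $z\in F$ we always work in a chart that misses $\Sigma$ and has diameter less than $\delta$, so that all good domains in it belong to $\DD$.

\begin{lemma}\label{lem:deep}
If $z\in F\cap D$, where $D\in\DD$ and $D\cap\Sigma=\emptyset$, then $\ell(\partial D)\ge2\dist(z,\partial D)$.
\end{lemma}
\begin{proof}
Every curve from $\Sigma$ to a point $z'\in D$ meets $\partial D$, so
$$u(z')\ge\min_{\partial D}u+\kappa\dist(z',\partial D).$$
Let $(z,t)\in G$. By \eqref{eq:G} and Lemma \ref{lem:good}\ref{g:small}, there are points $z'$ arbitrarily close to $z$ with $u(z')=t$. On the other hand, $t\in u(\partial D)$, so $t\le\min_{\partial D}u+\kappa\ell(\partial D)/2$.
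\end{proof}

We next treat null sets and the unrectifiable part. The covering argument is modeled on proofs of Lusin's condition (N) for monotone maps \cite{MM}. Lower density bounds are used in a similar way in \cite{MR}.

\begin{lemma}\label{lem:lusin}
We have $\mu(F\setminus R)=0$. Moreover, $\HH^2(G\cap(N\times\R))\le C\mu(N)$ for every $N\subset W$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $z\in F$. For almost every small $s$, the set $S(z,s)$ has finite length, and all arcs in it are good and lie $\HH^1$-almost entirely in $R$. By Lemmas \ref{lem:top}\ref{t:sep} and \ref{lem:deep}, each $z'\in F\cap B(z,s)$ lies in some $D\in\DD$ with
\begin{equation}\label{eq:enclose}
\partial D\subset S(z,s),\qquad\ell(\partial D)\ge2(s-d(z,z')).
\end{equation}
Taking $z'=z$ and using \eqref{eq:coarea}, we get
\begin{equation}\label{eq:lower}
\mu(R\cap B(z,r))\ge\frac\pi4r^2\quad\text{for all small }r.
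\end{equation}
By \eqref{eq:zero}, $\mu(F\setminus R)=0$.

For small $r$, choose $s\in(2r,3r)$ as above with $\HH^1(S(z,s))\le2\mu(B(z,3r))/r$. By \eqref{eq:enclose}, the part of $G$ over $B(z,r)$ is covered by the sets $B(z,r)\times u(A)$, where $A$ ranges over the components of $S(z,s)$ with $\HH^1(A)\ge2r$. Any two points of $A$ are joined by a good arc in $A$. So $u(A)$ lies in an interval of length $\HH^1(A)$, and is covered by at most $\HH^1(A)/r$ intervals of length $2r$. The product of $B(z,r)$ with such an interval has diameter at most $2r$. Hence
\begin{equation}\label{eq:content}
\HH^2_{3r}\bigl(G\cap(B(z,r)\times\R)\bigr)\le2\pi\mu(B(z,3r)).
\end{equation}

By \eqref{eq:lower}, there are arbitrarily small $r$ with $\mu(B(z,15r))\le15^3\mu(B(z,r))$. Let $O\supset N$ be open. The $5r$-covering lemma gives disjoint balls $B(z_i,r_i)\subset O$ with this property, with radii as small as we wish, such that the balls $B(z_i,5r_i)$ cover $N\cap F$ and satisfy \eqref{eq:content}. Summing, and noting that $\Sigma\times\R$ is null, we obtain $\HH^2(G\cap(N\times\R))\le2\pi\cdot15^3\mu(O)$.
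\end{proof}

On the rectifiable part we need the sharp Lipschitz constant. We obtain it by enclosing two nearby points in intersecting good loops whose union has length about twice their distance. Fix $\eta\in(0,1)$ with $\kappa(1+9\eta)<1$.

\begin{lemma}\label{lem:sharp}
Let $K\subset F$ be compact with a map $\Phi$ as in \eqref{eq:kirchheim}. Let $z\in K$ satisfy $\mu(B(z,r)\setminus K)=o(r^2)$. If $z'\in K\setminus\{z\}$ is close enough to $z$, then $|t-t'|\le d(z,z')$ whenever $(z,t),(z',t')\in G$.
\end{lemma}
\begin{proof}
Extend $\Phi$ to an $M$-Lipschitz map on $W$, where $M\ge1$. Put $r=d(z,z')$. All asymptotic notation refers to $r\to0$, with $z$, $K$, and $\eta$ fixed, and lengths in the plane are measured in the given norm. Let $\sigma$ be the segment from $\Phi(z)$ to $\Phi(z')$ and put
$$\psi=\max\{\dist(\Phi(\cdot),\sigma),\dist(\cdot,K)\}.$$
This function is $M$-Lipschitz and vanishes at $z$ and $z'$. Comparing a point with a nearest point of $K$ and using \eqref{eq:kirchheim}, we see that $\{\psi\le2\eta r\}\subset B(z,(2M+7)r)$. By \eqref{eq:coarea} and Lemma \ref{lem:P}\ref{p:level}, there is $s\in(\eta r,2\eta r)$ such that $\HH^1(\psi^{-1}(s)\setminus K)=o(r)$ and all rectifiable curves in $\psi^{-1}(s)$ are good.

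The map $\Phi$ sends $\psi^{-1}(s)\cap K$ into the convex curve $\sigma_s=\{\dist(\cdot,\sigma)=s\}$ without decreasing distances. The unit circle of a normed plane has length at most $8$, so $2r\le\ell(\sigma_s)\le2\ell(\sigma)+8s$. Therefore
\begin{equation}\label{eq:levellength}
\HH^1(\psi^{-1}(s))\le(2+18\eta)r+o(r).
\end{equation}
By Lemma \ref{lem:top}\ref{t:sep}, there are Jordan curves $\alpha,\alpha'\subset\psi^{-1}(s)$ that bound members of $\DD$ containing $z$ and $z'$, respectively. Both points are at distance at least $s/M$ from $\psi^{-1}(s)$. By Lemma \ref{lem:deep}, both curves have length at least $2\eta r/M$.

We claim that $\alpha\cap\alpha'\ne\emptyset$ for small $r$. Every point of $\alpha$ is within $o(r)$ of $\alpha\cap K$. So $\Phi(\alpha)$ is within $o(r)$ of $\sigma_s$, and stays at distance at least $s/2$ from the midpoint of $\sigma$. On that region, the radial projection $\rho$ from the midpoint onto $\sigma_s$ is Lipschitz with a constant depending only on $\eta$. The map $g=\rho\circ\Phi\colon\alpha\to\sigma_s$ agrees with the injective map $\Phi$ on $\alpha\cap K$, and
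$$\HH^1(g(\alpha\setminus K))=o(r),\qquad\HH^1(g(\alpha\cap K))\ge2\eta r/M-o(r).$$
Thus infinitely many points have exactly one preimage, and $g$ is onto by Lemma \ref{lem:top}\ref{t:circle}. Hence $\Phi(\alpha\cap K)$ covers $\sigma_s$ up to length $o(r)$. The same is true for $\alpha'$. Since $\Phi$ is injective on $K$, the claim follows.

Consequently $I=u(\alpha\cup\alpha')$ is an interval, and it contains $t$ and $t'$ by \eqref{eq:G}. Since $\alpha$ and $\alpha'$ are Jordan curves, all but finitely many values in $I$ are taken at least twice on $\alpha\cup\alpha'$. Along these curves $u$ is $\kappa$-Lipschitz in arclength. The one-dimensional area formula, applied to $\alpha$ and to $\alpha'\setminus\alpha$, gives $2|I|\le\kappa\HH^1(\alpha\cup\alpha')$. By \eqref{eq:levellength}, $|t-t'|\le\kappa(1+9\eta)r+o(r)$, which is at most $r$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
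Lemma \ref{lem:lusin} shows that $G$ has locally finite measure. It also shows that almost all of $F$ is covered by countably many compact sets $K\subset F$ as in \eqref{eq:kirchheim}. Fix one of them. Let $K_j$ be the set of non-isolated points $z\in K$ for which the conclusion of Lemma \ref{lem:sharp} holds whenever $z'\in K$ and $0<d(z,z')<1/j$. By \eqref{eq:zero}, the sets $K_j$ cover almost all of $K$.

Letting $z'\to z$ shows that $G$ has exactly one point over each $z\in K_j$. Split $K_j$ into countably many sets of diameter less than $1/j$. Over each of them, $G$ is the graph of a $1$-Lipschitz function, which extends to $W$. The rest of $G$ lies over a null set, and has measure zero by Lemma \ref{lem:lusin}. So $G$ is thin.
\end{proof}

\end{document}
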